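\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, microtype}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\fg{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\lb{[\![}
\def\rb{]\!]}
\DeclareMathOperator{\ad}{ad}

\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\usepackage{parskip}
\usepackage{enumerate}

\begin{document}

\title{On the lattice discretization of local Poisson brackets}
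\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Dubrovin-Novikov bracket with invertible leading coefficient, homogeneous or not, of any degree $k\geq1$ and on any manifold of dimension $n$, is the continuum limit of a periodic lattice Poisson bracket of finite range, to any prescribed order of accuracy. Locally, a discretization of order greater than $k$ without spurious zero modes exists if and only if an associated quadratic Lie algebra of dimension $nk$ contains a Lagrangian subalgebra. The construction also discretizes the classical $W$-algebra of every nilpotent element.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dubrovin and Novikov~\cite{dn83, dn84} proposed to study, as geometric structures on a manifold $M$, the local Poisson brackets
\begin{equation} \label{first}
\{u^i(x), u^j(y)\} = \sum_{s=0}^k P_s^{ij}(u, u_x, \dots)\, \delta^{(s)}(x-y)
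\end{equation}
which are homogeneous of degree $k$ in the number of $x$ derivatives, or are sums of homogeneous terms of degree at most $k$. This class contains the brackets of hydrodynamic type, the current algebras and the Virasoro algebra. In 1989 Dubrovin~\cite{d89} introduced its discrete counterpart, the Poisson brackets of finite range
\begin{equation} \label{second}
\{u^i_m, u^j_{m'}\} = \pi^{ij}_{mm'}(u), \qquad \pi_{mm'} = 0 \ \text{ for } |m-m'|>R,
\end{equation}
on sequences $(u_m)_{m \in \Z}$ of points of $M$.

One passes from~\eqref{second} to~\eqref{first} by a Taylor expansion in the lattice spacing. The discretization problem is the opposite one: given a local Poisson bracket, find a lattice Poisson bracket of which it is the continuum limit. It has to be solved whenever one wants a local lattice regularization of a Hamiltonian field theory, or a Hamiltonian finite difference scheme. The obstacle is the Jacobi identity. Finite differences do not obey the Leibniz rule, so substituting them for derivatives in a bracket with nonconstant coefficients does not in general give a Poisson bracket.

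As far as we know, solutions have been found only for special families: brackets which can be made constant, and brackets governed by a classical $r$-matrix or by an integrable lattice. For arbitrary degree, the known results concern the continuous bracket alone. In the homogeneous case with $P_k$ invertible, Doyle~\cite{d93} and Pot\"emin showed that $M$ carries a flat symmetric connection, Carlet and Casati~\cite{cc25} found $k$ flat connections, and Casati and Vitolo~\cite{cv26} proved that for $k \geq 2$ the operator has the form $\partial \circ Q \circ \partial$ in flat coordinates. The operator $Q$ is in general not constant, and these results do not suggest a discretization.

In this paper we solve the discretization problem for all the brackets~\eqref{first} with invertible $P_k$, to any order of accuracy. As in the finite element method, the lattice bracket is invariant under the shift by a fixed number of sites. We also determine when the discretization can be free of doublers, that is, of zero modes with no continuous counterpart. The answer is a nonlinear version of the theorem of Nielsen and Ninomiya~\cite{nn81}: the kernel of the operator is a quadratic Lie algebra, and it must contain a Lagrangian subalgebra. The usual linear condition, that there be as many left-moving as right-moving modes, only asks for a Lagrangian subspace, and is not sufficient.

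The main theorem is stated in Section~\ref{statement} and proved in Section~\ref{proofs}. Section~\ref{low} treats examples of low degree and the classical $W$-algebras, and Section~\ref{concl} lists some questions which remain open.

\begin{remark}
Lattice brackets of range one with invertible leading coefficient are described by Lie bialgebras~\cite{d89}; a complete proof is given in~\cite{dgv26}, where a study of their continuum limits is announced. For higher range see~\cite{p12, dkvw19}. The lattice Virasoro algebra is due to Faddeev and Takhtajan~\cite{ft86}. Lattice current algebras were constructed from a classical $r$-matrix in~\cite{s85, afs92}, and lattice $W$-algebras for principal nilpotent elements in~\cite{frs98, ss98}; see also~\cite{im22}. Discretizations which keep the skew-symmetry and some integrals, without the Jacobi identity, are studied in~\cite{m03}.
\end{remark}

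\begin{remark}
Several ideas used below come from earlier work. The Lie algebroid of a Hamiltonian operator goes back to Gelfand and Dorfman, see~\cite{do93}, and a relation between a homogeneous bracket and a Lie algebra is announced in~\cite{cc25}. Lemma~\ref{current} is modelled on the description of $W$-algebras as Dirac reductions of current algebras~\cite{f92}. Our walls are related to the regularization of the brackets of monodromy matrices by boundary conditions, see~\cite{ss95}. Lagrangian subalgebras appear here for much the same reason as Lagrangian subgroups appear in the boundary conditions of Chern-Simons theory~\cite{ks11}.
\end{remark}

\section{Statement of the main theorem} \label{statement}

Let $M$ be a smooth manifold of dimension $n$, and let $k\geq1$. In a chart we write $u^{i,s}$ for the $s$-th derivative of $u^i$ and give it degree $s$. We consider Poisson brackets~\eqref{first} in which $P_s^{ij}$ is a polynomial of degree at most $k-s$ in the $u^{l,t}$, $t \geq 1$, with coefficients smooth in $u$. The operator $P = \sum_s P_s \partial^s$ is then a sum
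\begin{equation}
P = P^{[k]} + P^{[k-1]} + \dots + P^{[0]}
\end{equation}
of homogeneous terms. Its leading coefficient is a tensor $g = P_k$ with $g^{ji} = (-1)^{k+1} g^{ij}$. We say that $P$ is a \emph{nondegenerate bracket of degree $k$} if $g$ is invertible. For odd $k$ we denote by $(n_+, n_-)$ the signature of $g$.

A \emph{lattice bracket} on $M$ of period $N$ and range $R$ is a family of tensors
\begin{equation}
\pi_{mm'}(u;h) \in T_{u_m}M \otimes T_{u_{m'}} M, \qquad m, m' \in \Z,
\end{equation}
which vanish for $|m-m'|>R$, depend smoothly on $u_{m-R}, \dots, u_{m+R}$ and on a parameter $h$, and define for each $h$ a Poisson bracket~\eqref{second} invariant under the shift $T$ by $N$ sites. The tensors are required to be defined, and the identities to hold, in a neighbourhood of the set where $h=0$ and the points involved coincide. This is enough to evaluate the bracket on any sufficiently fine sampling of any smooth loop.

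For a function $F$ on $\R$ and a point $x$, let $S_h F$ be the sequence $(F(x+mh))_{m\in\Z}$. We say that $\pi$ is a \emph{discretization of $P$ of order $r\geq1$} if, at every site,
\begin{equation} \label{consistent}
\pi(S_h U; h)\, S_h \Xi = h^k S_h \big( P(U)\, \Xi \big) + O(h^{k+r})
\end{equation}
for every $x$, every smooth curve $U$ in $M$ and every covector field $\Xi$ along $U$. In other words, $h^{-k}\pi$ is a finite difference approximation of $P$ of order $r$ in the usual sense. This condition does not depend on coordinates. The remainder is $h^{k+r}$ times a smooth function of $h$, of $x$, and of any parameters on which $U$ and $\Xi$ depend smoothly. Hence~\eqref{consistent} can be differentiated with respect to such parameters and, by periodicity, it is uniform for $x+mh$ in a compact set.

Let $u_0 \in M$, regarded as a constant sequence. Taking $x=0$ and $\Xi$ a monomial in~\eqref{consistent}, we find for every constant covector $\xi_0$
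\begin{equation} \label{moments}
\pi(u_0;0) (m^j \xi_0) = 0 \quad (0 \leq j<k), \qquad \pi(u_0;0)(m^k \xi_0) = k!\, g\, \xi_0 .
\end{equation}
The space of polynomially bounded solutions of $\pi(u_0;0)\, \xi = 0$ therefore has dimension $nk+\nu$, with $0 \leq \nu \leq \infty$. We call $\nu$ the \emph{number of doublers} at $u_0$. For instance, the central difference approximation of $\partial$ has one doubler, the sequence $(-1)^m$.

Finally we associate a Lie algebra with $P$. We denote by $F'[w]$ the derivative of an expression $F$ with respect to the field $u(x)$ in the direction $w(x)$. Two bidifferential operators are defined on covector fields by
\begin{equation} \label{defbr}
\int [\xi,\zeta] \cdot w \, dx = \int \zeta \cdot P'[w]\, \xi \, dx, \qquad
\partial\, b(\xi,\zeta) = \xi \cdot P\zeta + \zeta \cdot P \xi ,
\end{equation}
where $w$ has compact support. The first is skew-symmetric, of total order at most $k$. The second is symmetric, and
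\begin{equation} \label{btop}
b(\xi,\zeta) = \sum_{j=0}^{k-1} (-1)^j \xi^{(j)} \cdot g\, \zeta^{(k-1-j)} + \text{terms of lower total order}.
\end{equation}
Thus $b$ is a nondegenerate form on the \emph{Cauchy data} $(\xi, \partial\xi, \dots, \partial^{k-1}\xi)$. Let $\fd(u_0)$ be the $nk$-dimensional space of solutions of the constant coefficient equation $P(u_0)\,\xi=0$. We will see in Lemma~\ref{current} that these operations make it a quadratic Lie algebra, i.e.\ a Lie algebra with a nondegenerate invariant symmetric form. A subalgebra $\fc$ is \emph{coisotropic} if $\fc^\perp \subset \fc$, and \emph{Lagrangian} if $\fc^\perp = \fc$.

\begin{maintheorem}
Let $P$ be a nondegenerate bracket of degree $k$ on $M$, let $u_0 \in M$ and let $r \geq 1$.
\begin{enumerate}[(a)]
\item $P$ has a discretization of order $r$ on the whole of $M$, of period $N \leq 2k+r+1$.
\item If $r>k$, then $P$ has a discretization of order $r$ on a neighbourhood of $u_0$ with no doublers at $u_0$ if and only if $\fd(u_0)$ contains a Lagrangian subalgebra.
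\item For every coisotropic subalgebra $\fc \subset \fd(u_0)$, there is a discretization of order $r$ on a neighbourhood of $u_0$ with exactly $2\dim \fc - nk$ doublers at $u_0$. If $k$ is odd, every discretization has at least $|n_+ - n_-|$ doublers.
\end{enumerate}
\end{maintheorem}

In the homogeneous case the two bounds in (c) coincide.

\begin{corollary} \label{homog}
If $P$ is homogeneous, the least number of doublers of a discretization of order $r$ near $u_0$ is zero for even $k$, and $|n_+-n_-|$ for odd $k$.
\end{corollary}

\begin{proof}
Here $\fd(u_0)$ consists of the polynomials of degree less than $k$. Monomials of degrees $i$ and $j$ commute if $i+j<k$, and are orthogonal unless $i+j=k-1$. For even $k$, the polynomials of degree less than $k/2$ form a Lagrangian subalgebra. For $k=2j+1$, choose a subspace $W \supset W^\perp$ of $(T^*_{u_0}M, g)$ of dimension $\max(n_+,n_-)$. The polynomials of degree at most $j$ whose coefficient of $x^j$ lies in $W$ form a coisotropic subalgebra $\fc$ with $2 \dim \fc - nk = |n_+-n_-|$.
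\end{proof}

\begin{remark}
Part (a) characterizes the Poisson brackets among the nondegenerate skew-symmetric brackets~\eqref{first}. Indeed, for compactly supported $\Xi_1, \Xi_2, \Xi_3$, condition~\eqref{consistent} gives
\[
h\, S_h\Xi_1 \cdot \pi'[\pi S_h \Xi_3]\, S_h \Xi_2 = h^{2k} \Big( \int \Xi_1 \cdot P'[P\Xi_3]\, \Xi_2 \, dx + o(1) \Big) + O(h^{k+r}),
\]
where the dot between sequences includes the sum over the sites. For $r>k$, the Jacobi identity of $\pi$ thus implies that of $P$.
\end{remark}

\begin{remark}
Let $H$ be a local functional, and let $H_h$ be obtained from it, in a chart, by replacing the derivatives with translation invariant differences of order $r$ and the integral with the sum over the sites. The gradient of $H_h$ at $S_hU$ is the sampling of a smooth function equal to $\delta H / \delta u + O(h^r)$. Hence $\dot u = h^{-k} \pi\, dH_h$ is a local semi-discrete scheme for $u_t = P\, \delta H/\delta u$ which is consistent to order $r$ and exactly Hamiltonian.
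\end{remark}

\section{Proof of the main theorem} \label{proofs}

We do not attempt to solve the Jacobi identity for the coefficients $\pi_{mm'}$. We first write $P$ as the Dirac bracket induced by a current algebra on a family of connections on the line. We then take the Dirac bracket of another family of connections, with finitely many parameters per unit length. Such a bracket always satisfies the Jacobi identity, but in general it has infinite range. To make the range finite we insert intervals, called walls, on which the connection takes values in a Lagrangian subalgebra.

\subsection{The current algebra form of the bracket}

We work in a coordinate ball $\Omega$. The Jacobi identity for $P$ is equivalent~\cite[Section~7.1]{o93} to
\begin{equation} \label{jac}
\int \big( [\xi,\zeta] \cdot P \omega + [\zeta,\omega] \cdot P\xi + [\omega,\xi] \cdot P \zeta \big) \, dx = 0
\end{equation}
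for all compactly supported covector fields $\xi, \zeta, \omega$ which do not depend on $u$.

\begin{lemma} \label{identities}
For all $\xi,\zeta,\omega$, and all $\kappa_1, \kappa_2$ with $P\kappa_1 = P\kappa_2 = 0$, we have
\begin{gather}
P[\xi,\zeta] = P'[P\xi]\, \zeta - P'[P\zeta]\, \xi, \label{I1} \\
[\xi,\zeta]'[P\omega] + [\omega,[\xi,\zeta]] + \text{cyclic permutations} = 0, \label{I2} \\
b'[P\xi](\kappa_1,\kappa_2) = b([\xi,\kappa_1],\kappa_2) + b(\kappa_1,[\xi,\kappa_2]). \label{I3}
\end{gather}
\end{lemma}

\begin{proof}
In the first two identities, which are local, we may assume that the supports are compact. We obtain~\eqref{I1} by isolating $\omega$ in~\eqref{jac}. We obtain~\eqref{I2} by differentiating~\eqref{jac} in a direction $w$ and isolating $w$, using the symmetry of $P''$.

By~\eqref{defbr} and~\eqref{I1}, both sides of~\eqref{I3} have $x$ derivative $\kappa_1 \cdot P'[P\xi]\kappa_2 + \kappa_2 \cdot P'[P\xi]\kappa_1$. Their difference is therefore constant, and it is a linear differential expression in $\xi$. Since $\xi$ can be modified away from a given point so as to vanish on an open interval, the constant is zero.
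\end{proof}

\begin{lemma} \label{current}
There exist a quadratic Lie algebra $(\fd, \langle \cdot,\cdot\rangle)$ of dimension $nk$, a smooth map $a \colon \Omega \to \fd$, a smooth map $A$ from $\Omega$ to the skew-symmetric derivations of $\fd$, and a $\fd$-valued linear differential operator $\xi \mapsto \eta_\xi$, whose coefficients are smooth functions of finitely many $u^{i,s}$, such that
\begin{equation} \label{cur}
dA = \ad (da), \qquad \big(\partial + A(u)\big)\, \eta_\xi = da(P\xi), \qquad \langle \eta_\xi, da(w) \rangle = \xi \cdot w .
\end{equation}
The value $\eta_\xi(x)$ is an invertible linear function of the Cauchy data of $\xi$ at $x$. For a constant field $u_0$, the map $\xi \mapsto \eta_\xi(0)$ is an isomorphism of quadratic Lie algebras $\fd(u_0) \to \fd$.
\end{lemma}

\begin{proof}
Let $\cR$ be the algebra of smooth functions of finitely many variables $u^{i,s}$, $s\geq0$, and let $\cL = \cR^n[[x]]$. By substituting the series $u^i(x) = \sum_s u^{i,s} x^s/s!$ we let $P$ and $[\cdot,\cdot]$ act on $\cL$. For $\xi \in \cL$ define the derivation
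\[
\rho(\xi) = \sum_{s \geq 0} \partial^s (P\xi)^i \big|_{x=0} \, \frac{\partial}{\partial u^{i,s}}
\]
of $\cR$, let it act on $\cL$ coefficientwise, and set $\lb \xi,\zeta\rb = \rho(\xi)\zeta - \rho(\zeta)\xi + [\xi,\zeta]$. The expression $\rho(\lb\xi,\zeta\rb) - [\rho(\xi),\rho(\zeta)]$ is $\cR$-bilinear, so it vanishes by~\eqref{I1}. The Jacobiator of $\lb\cdot,\cdot\rb$ is then $\cR$-trilinear, so it vanishes by~\eqref{I2}. Hence $\cL$ is a Lie algebra, and $\cK = \ker P = \ker \rho$ is an ideal. With $b$ evaluated at $x=0$, identity~\eqref{I3} reads
\begin{equation} \label{binv}
\rho(\xi)\, b(\kappa_1,\kappa_2) = b(\lb\xi,\kappa_1\rb,\kappa_2) + b(\kappa_1,\lb\xi,\kappa_2\rb), \qquad \kappa_1,\kappa_2 \in \cK .
\end{equation}

Since $g$ is invertible, the Cauchy data identify $\cK$ with $\cR^{nk}$, and $P$ maps $x^{k+s}\cL$ bijectively onto $x^s \cL$ for all $s \geq 0$. In particular $\cL = \cK \oplus \cH$, where $\cH = x^k \cL$. The key point is that $\cH$ is a subalgebra, because $[\cdot,\cdot]$ has total order at most $k$.

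Let $\xi_{i,s} \in x^{k+s} \cL$ be the element with $\rho(\xi_{i,s}) = \partial/\partial u^{i,s}$. The bracket of two such elements lies in $\cH \cap \cK = 0$, so the operators $\lb \xi_{i,s}, \cdot \rb$ define a flat connection on $\cK$. In the frame of Cauchy data its matrices vanish for $s \geq k$, since $[\xi_{i,s},\cK] \subset x^s\cL$. It is therefore a flat connection on a trivial bundle over a finite order jet space of $\Omega$, which is contractible. Let $\fd$ be the space of parallel sections, so that $\cK = \cR \otimes \fd$. By the Jacobi identity and~\eqref{binv}, $\fd$ is a Lie algebra, and $b$ restricts to a constant invariant form $\langle\cdot,\cdot\rangle$ on it. Evaluation at a constant field $u_0$ identifies $\fd$ with $\fd(u_0)$.

Let $\eta_\xi \in \cR \otimes \fd$ be the component of $\xi$ in $\cK$. It is an invertible linear function of the Cauchy data, with coefficients in $\cR$, and we regard it as a differential operator. The component in $\cK$ of $\lb \xi,\zeta\rb$, for $\xi,\zeta$ independent of $u$, is
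\begin{equation} \label{MC}
\eta_{[\xi,\zeta]} = \eta_\zeta'[v] - \eta_\xi'[w] + [\eta_\xi,\eta_\zeta], \qquad v = P\xi, \quad w = P\zeta .
\end{equation}
This is an identity between jets at a point, so it holds for smooth fields at every $x$.

At a given point, $\eta_\xi$ and the jet of $v$ are free coordinates on the jets of $\xi$. In these coordinates $\partial \eta_\xi = -A \eta_\xi + E v$, for some matrices $A$, $E$ with entries in $\cR$. Substituting in $\partial \langle \eta_\xi,\eta_\zeta\rangle = \xi\cdot w + \zeta \cdot v$, we find that $A$ is skew-symmetric and that $\langle \eta_\xi, Ew\rangle = \xi \cdot w$. Applying $\partial + A$ to~\eqref{MC} and using~\eqref{I1}, we get
\begin{multline*}
0 = A[\eta_\xi,\eta_\zeta] - [A\eta_\xi,\eta_\zeta] - [\eta_\xi,A\eta_\zeta] + E'[v]\,w - E'[w]\,v \\
+ \big( \ad(Ev) - A'[v] \big) \eta_\zeta - \big( \ad(Ew) - A'[w]\big) \eta_\xi .
\end{multline*}
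Hence $A$ is a derivation, $A'[v] = \ad(Ev)$ and $E'[v]\,w = E'[w]\,v$. The right-hand sides of these two equations contain no derivatives of $v$, so $A$ and $E$ are functions on $\Omega$. The last equation then says that the one-form $E$ is closed, and we write $E = da$.
\end{proof}

The objects $\fd$, $da$, $A$, $\eta$ were obtained without choices. They are compatible with restriction to a smaller ball and with affine changes of coordinates. From now on we apply the lemma to the family
\begin{equation}
P_\varepsilon = P^{[k]} + \varepsilon P^{[k-1]} + \dots + \varepsilon^k P^{[0]} ,
\end{equation}
and call $y$ the independent variable. These operators are Poisson, since the Jacobi identity splits by degree. For $u(y) = U(x+\varepsilon y)$ and $\xi(y) = \Xi(x + \varepsilon y)$ they satisfy
\begin{equation} \label{scaling}
\big( P_\varepsilon(u)\, \xi \big)(y) = \varepsilon^k \big( P(U)\, \Xi \big)(x+\varepsilon y).
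\end{equation}
If $\fd$ is identified with the Cauchy data at a fixed constant field, its bracket and form, as well as $da$, $A$ and $\eta$, are smooth in $\varepsilon$. We omit $\varepsilon$ from the notation.

\subsection{The lattice bracket} \label{lattice}

The construction uses the following data, smooth in $\varepsilon$ near $0$:
\begin{itemize}
\item an orthogonal direct sum $\fe = \fd \oplus \fd'$ of quadratic Lie algebras;
\item a Lagrangian subalgebra $\fl \subset \fe$;
\item non-isotropic vectors $e_1, \dots, e_J \in \fe$, where $J \geq 0$.
\end{itemize}
We extend $A$ by zero on $\fd'$. We also fix $L \geq 1$, and denote by $\cP$ the space of real polynomials of degree less than $L$, with the scalar product of $L^2[0,1]$.

Divide the line into cells labelled by $c \in \Z$, and each cell into $J+2$ intervals of length one. From left to right these are called the \emph{bulk}, the $J$ \emph{reflectors} and the \emph{wall}. The bulk and the reflectors form the \emph{block}. A cell carries the variables
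\[
z_c = (p,\tau_1,\dots,\tau_J,q) \in \cP^n \oplus \R^J \oplus \fl, \qquad p([0,1]) \subset \Omega.
\]
A configuration $z = (z_c)$ determines two piecewise smooth functions on the line:
\begin{equation}
(\mathbf a, \mathbf A) = \begin{cases}
\big(a(p(y)),\, A(p(y))\big) & \text{on the bulk}, \\
(\tau_j e_j,\, \tau_j \ad e_j) & \text{on the $j$-th reflector}, \\
(q,\, \ad q) & \text{on the wall}.
\end{cases}
\end{equation}
Let $z^\alpha$ run over linear coordinates of all the cells, and put $\mathbf a_\alpha = \partial \mathbf a/\partial z^\alpha$ and $D = \partial_y + \mathbf A$. By~\eqref{cur} we have $\partial \mathbf A / \partial z^\alpha = \ad \mathbf a_\alpha$. Given a covector $\mu = (\mu_\alpha)$, we look for a vector $v = (v^\alpha)$ and a \emph{continuous} piecewise smooth function $\eta \colon \R \to \fe$ such that
\begin{equation} \label{problem}
D \eta = v^\alpha \mathbf a_\alpha, \qquad \int \langle \eta, \mathbf a_\alpha \rangle \, dy = \mu_\alpha .
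\end{equation}
No condition at infinity is imposed. The lattice bracket will be the map $\mu \mapsto v$.

We first study this problem at the \emph{base point}, where $\varepsilon = 0$ and $z_c = (u_0,0,0)$ for all $c$. We need an elementary fact.

\begin{lemma} \label{poly}
Let $L$ be odd, and let $\xi$ be a real polynomial of degree less than $L+k$ which is orthogonal to $\cP$ and satisfies $\xi^{(i)}(0) = \xi^{(i)}(1)$ for $0 \leq i<k$. Then $\xi=0$.
\end{lemma}

\begin{proof}
The conditions are invariant under $y \mapsto 1-y$, so we may assume that $\xi$ is even or odd with respect to this reflection. If $k$ is even, put $2j=k$. If $k$ is odd and $\xi$ is even, put $2j = k-1$, and note that $\deg \xi \leq L+k-2$ because $L+k-1$ is odd. If $k$ and $\xi$ are odd, put $2j = k+1$, and note that $\xi(0)=\xi(1)=0$. In each case $\xi^{(2j)} \in \cP$ and integration by parts gives no boundary terms, so
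\[
0 = \int_0^1 \xi\, \xi^{(2j)} dy = (-1)^j \int_0^1 \big(\xi^{(j)}\big)^2 dy .
\]
Hence $\deg \xi < k$. The boundary conditions now give $\xi(y+1) = \xi(y)$, so $\xi$ is constant. Being orthogonal to $1$, it is zero.
\end{proof}

We write $\bar\fd$ for $\fd$ with the opposite form.

\begin{lemma} \label{transfer}
At the base point, consider~\eqref{problem} with $\mu=0$ on a single interval.
\begin{enumerate}[(i)]
\item On the bulk there is a unique solution $(\eta,v)$ for each value of $\eta(0)$, and the map $\Theta \colon \eta(0) \mapsto \eta(1)$ is orthogonal.
\item The same holds on the $j$-th reflector, where the map is the reflection $G_j$ along $e_j$.
\item If $\fd' = \bar \fd$, $\fl$ is the diagonal and $L$ is odd, then $\Theta \fl \cap \fl = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the bulk $v \in \cP^n$, and the component of $\eta$ in $\fd'$ is constant. By Lemma~\ref{current}, its component in $\fd$ is $\eta_\xi$, where $\xi$ is the solution of $g\, \xi^{(k)} = v$ whose Cauchy data at $0$ correspond to $\eta(0)$. The condition $\mu=0$ says that $\xi$ is orthogonal to $\cP^n$, which is a square linear system for $v$. If $\eta(0)=0$, then $\xi = y^k f$ with $f \in \cP^n$ and $\int_0^1 y^k |f|^2 dy = 0$, so $v=0$. The system is therefore invertible. Moreover $\langle \eta,\eta\rangle |_0^1 = 2 \int_0^1 \xi \cdot v\, dy = 0$. This proves (i).

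On a reflector, $\eta = \eta(0) + y v e_j$ and $\langle \eta(0), e_j\rangle + \frac12 v \langle e_j,e_j\rangle = 0$, which gives (ii). In (iii), if $\eta(0)$ and $\eta(1)$ are both diagonal, then $\xi$ has the same Cauchy data at $0$ and $1$, and Lemma~\ref{poly} applies to each of its components.
\end{proof}

\begin{lemma} \label{poisson}
Suppose that at the base point
\begin{equation} \label{transv}
G_J \cdots G_1 \Theta\, \fl \cap \fl = 0 .
\end{equation}
Then for small $\varepsilon$, and all $z_c$ close to $(u_0,0,0)$, problem~\eqref{problem} has a unique solution for every $\mu$. The component $v_c$ depends only on $\varepsilon$ and on $z_{c'}$, $\mu_{c'}$ with $|c-c'| \leq 1$, and does so smoothly. The formula $v^\beta = \varpi^{\beta\alpha} \mu_\alpha$ defines a Poisson bracket $\varpi$.
\end{lemma}

\begin{proof}
On a wall we have $\partial_y \eta + [q,\eta] \in \fl$. Since $\fl$ is a subalgebra, the class $\bar\eta$ of $\eta$ in $\fe/\fl$ satisfies the closed equation $\partial_y \bar\eta + (\ad q) \bar\eta = 0$. Since $\fl$ is Lagrangian, $\fe/\fl = \fl^*$, and the second equation in~\eqref{problem} says that $\int_0^1 \bar\eta\, dy$ is the wall component $\mu_q \in \fl^*$ of $\mu$. With $\psi(t) = t/(1-e^{-t})$ and $q$ small, it follows that
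\begin{equation} \label{wall}
\bar\eta(0) = \psi(\ad q)\, \mu_q, \qquad \bar\eta(1) = \psi(-\ad q)\, \mu_q .
\end{equation}
Conversely, any end values satisfying~\eqref{wall} come from exactly one solution on the wall, the one with
\begin{equation} \label{wallv}
v_q = \psi(\ad q) \big( \eta(1) - e^{-\ad q} \eta(0) \big) \in \fl .
\end{equation}

Problem~\eqref{problem} thus splits into independent problems, one for each block, in which $\eta$ is prescribed modulo $\fl$ at both ends. The unknowns are the components of $v$ in the block and the value of $\eta$ at its left end. Since $2 \dim (\fe/\fl) = \dim \fe$, this is a square linear system, with coefficients smooth in $z_c$ and $\varepsilon$. At the base point it has trivial kernel by Lemma~\ref{transfer} and~\eqref{transv}, so it is invertible nearby. This proves the first two assertions.

Let $\eta^\alpha$ be the solution for $\mu = dz^\alpha$. It has compact support, and
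\[
D\eta^\alpha = \varpi^{\delta\alpha} \mathbf a_\delta, \qquad \int \langle \eta^\alpha, \mathbf a_\beta\rangle\, dy = \delta^\alpha_\beta, \qquad \varpi^{\beta\alpha} = \int \langle \eta^\beta, D\eta^\alpha\rangle\, dy.
\]
As $\mathbf A$ is skew-symmetric and the $\eta^\alpha$ are continuous, $\varpi$ is skew-symmetric. Differentiation of the second equation shows that
\[
\Gamma^\alpha_{\gamma\delta} := - \int \langle \partial_\gamma \eta^\alpha, \mathbf a_\delta \rangle\, dy = \int \langle \eta^\alpha, \partial_\gamma \partial_\delta \mathbf a \rangle\, dy
\]
is symmetric in $\gamma,\delta$. Differentiation of the third then gives
\begin{equation}
\varpi^{\gamma\sigma} \partial_\gamma \varpi^{\beta\alpha} = \Gamma^\alpha_{\gamma\delta}\, \varpi^{\gamma\sigma} \varpi^{\delta\beta} - \Gamma^\beta_{\gamma\delta}\, \varpi^{\gamma\sigma}\varpi^{\delta\alpha} + \int \langle D\eta^\sigma, [\eta^\alpha,\eta^\beta] \rangle\, dy .
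\end{equation}
In the cyclic sum over $\alpha,\beta,\sigma$ the terms containing $\Gamma$ cancel by symmetry. Since $\mathbf A$ is a skew-symmetric derivation, the remaining terms add up to $\int \partial_y \langle \eta^\sigma,[\eta^\alpha,\eta^\beta]\rangle\, dy = 0$. This is the Jacobi identity.
\end{proof}

By uniqueness, $\ker \varpi$ is isomorphic to the space of solutions of $D\eta=0$, which has dimension $\dim\fe$. At the base point the shift by one cell acts on this space unipotently: it translates the polynomials in $\fd$ and is the identity on $\fd'$. This has two consequences.

First, all the elements of the kernel are polynomially bounded, so the discretization constructed below will have $\dim \fd'$ doublers. Second, $\varpi$ is an invertible real skew-symmetric operator on antiperiodic sequences, so the number of variables in a cell is even. Adding two equal reflectors increases this number by two and preserves~\eqref{transv}. We may therefore assume that it is equal to $nN$, for an integer $N > L$.

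\subsection{The continuum limit} \label{limit}

It remains to change variables, so that the cell variables become the values of the field at $N$ sites. We do this in two steps.

Write $s = (\tau,q)$ and $\hat s = q + \sum_j \tau_j e_j \in \fe$. Define $Q(p,s) \in \cP^n$, which is linear in $s$, by
\begin{equation}
\int_0^1 Q(p,s) \cdot \varphi\, dy = \langle \eta_\varphi(1), \hat s \rangle \qquad \text{for all } \varphi \in \cP^n ,
\end{equation}
where $\eta_\varphi$ is evaluated on the field $p$. Choose linear isomorphisms $I(p) \colon \R^J \oplus \fl \to (\R^n)^{N-L}$, smooth in $p$ and $\varepsilon$. In each cell, the formula
\begin{equation} \label{onsite}
\tilde z = \big( p + Q(p,s),\ I(p)\, s \big)
\end{equation}
defines new coordinates near $s=0$. We fix an orthonormal basis of $\cP$ and regard $\tilde z$ as an element of $\R^N \otimes \R^n$. Let $\tilde\varpi$ be the bracket in these coordinates.

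Identify the bulk of the cell $c$ with $[c,c+1]$. For a function $f(y)$, let $\Pi f$ be the sequence whose $c$-th term is the orthogonal projection of $f|_{[c,c+1]}$ to the polynomials of degree less than $L$, completed by $N-L$ zeros.

\begin{lemma} \label{galerkin}
Let $u(y) = U(x+\varepsilon y)$ and $\xi(y) = \Xi(x+\varepsilon y)$, with $U(x)$ close to $u_0$. Then in each cell
\begin{equation}
\tilde\varpi(\Pi u)\, \Pi \xi = \Pi \big( P_\varepsilon(u)\, \xi \big) + O(\varepsilon^L).
\end{equation}
\end{lemma}

\begin{proof}
Put $w = P_\varepsilon(u)\xi$. By Taylor's formula, $u$, $\xi$ and $w$ differ from their projections by $O(\varepsilon^L)$ on each bulk, together with their derivatives. The change of variables~\eqref{onsite} fixes the point $\Pi u$ and the vector $\Pi w$. By the definition of $Q$, the covector $\Pi \xi$ is given in the old variables of the cell $c$ by
\[
\mu(\delta p, \delta s) = \int_c^{c+1} \xi \cdot \delta p \, dy + \langle \eta_\xi(c+1), \widehat{\delta s} \rangle + O(\varepsilon^L),
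\]
where $\eta_\xi$ is now evaluated on $u$.

Let $\eta$ be equal to $\eta_\xi$ on the bulk of the cell $c$, and to the constant $\eta_\xi(c+1)$ on its reflectors and its wall. This function is continuous. By~\eqref{cur}, the pair $(\eta, \Pi w)$ satisfies~\eqref{problem} at $z = \Pi u$ up to errors $O(\varepsilon^L)$ in $\mu$ and in the differential equation on the bulks. These errors change the right-hand sides of the linear systems in the proof of Lemma~\ref{poisson} by $O(\varepsilon^L)$. The inverses of those systems are bounded, so $v = \Pi w + O(\varepsilon^L)$ on the blocks, and then on the walls by~\eqref{wallv}.
\end{proof}

The second change of variables is linear. Let $Sf = (f(m/N))_{m \in \Z}$, and group the sites $m = Nc, \dots, Nc+N-1$ into the cell $c$, so that $T$ is the shift by one cell.

\begin{lemma} \label{filter}
There is a matrix $B \in SL_N(\R[T,T^{-1}])$ such that, for $f(y) = F(x+\varepsilon y)$,
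\begin{equation}
B\, \Pi f = Sf + O(\varepsilon^L), \qquad B^* Sf = N\, \Pi f + O(\varepsilon^L),
\end{equation}
where $B^* = B(T^{-1})^t$ is the adjoint. In particular $B\, \Pi 1 = S1$.
\end{lemma}

\begin{proof}
Consider the local ring $\Lambda = \R[\lambda]/(\lambda^L)$. Let $\alpha(\lambda), \beta(\lambda) \in \Lambda^N$ be the components of $\Pi e^{\lambda y}$ and $S e^{\lambda y}$ in the cell $0$. Up to $O(\varepsilon^L)$, we have $(\Pi f)_c = \alpha(\partial) f(c)$, $(Sf)_c = \beta(\partial) f(c)$ and $T = e^{\partial}$. It is therefore enough to satisfy
\begin{equation} \label{interp}
B(e^\lambda)\, \alpha(\lambda) = \beta(\lambda), \qquad \beta(-\lambda)^t B(e^\lambda) = N \alpha(-\lambda)^t
\end{equation}
over $\Lambda$. In this ring $\alpha(-\lambda)^t \alpha(\lambda) = 1$ and $\beta(-\lambda)^t\beta(\lambda) = N$, so
\[
\Lambda^N = \Lambda \alpha(\lambda) \oplus \ker \alpha(-\lambda)^t = \Lambda\beta(\lambda) \oplus \ker \beta(-\lambda)^t ,
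\]
and both kernels are free of rank $N-1 \geq 1$. Hence some element of $SL_N(\Lambda)$ sends $\alpha$ to $\beta$ and the first kernel onto the second, and it satisfies~\eqref{interp}. Over a local ring this element is a product of elementary matrices. It therefore lifts along the surjection $\R[T,T^{-1}] \to \Lambda$, $T \mapsto e^\lambda$.
\end{proof}

Both $B$ and $B^{-1}$ have finite range. Letting them act on the first factor of $\R^N \otimes \R^n$, we obtain the lattice bracket of period $N$
\begin{equation} \label{final}
\pi(u;h) = N^{-k-1}\, B\, \tilde\varpi(B^{-1}u)\, B^*, \qquad \varepsilon = Nh .
\end{equation}
By Lemmas~\ref{galerkin} and~\ref{filter} and by~\eqref{scaling}, it satisfies~\eqref{consistent} with remainder $O(h^L)$. Thus, if~\eqref{transv} holds and $L \geq k+r$, it is a discretization of order $r$ near $u_0$ with $\dim \fd'$ doublers.

\begin{proof}[Proof of (a)]
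The operator $P^{[k]}$ is a homogeneous Poisson operator with invertible leading coefficient. By~\cite{d93}, the connection defined by the coefficients of $u^{l,k}\delta(x-y)$ in such a bracket is flat and symmetric. Hence $M$ has an atlas of balls with affine transition maps.

In each ball take $\fd' = \bar\fd$, $\fl$ the diagonal, $J=0$, and $L$ the least odd integer with $L \geq k+r$. A cell has $n(L+k)$ variables, so $N = L+k \leq 2k+r+1$. By Lemma~\ref{transfer}(iii), condition~\eqref{transv} holds at every $u_0$. To define $I(p)$, let $\bar p$ be the mean value of $p$, and represent $q \in \fl \cong \fd$ by a solution $\kappa$ of $P_\varepsilon(\bar p)\, \kappa=0$, as in Lemma~\ref{current}. Then set $I(p)\, q = \big( g(\bar p)\, \kappa^{(j)}(0) \big)_{0 \leq j<k}$. Use the same matrix $B$ in all charts.

Under an affine change of coordinates, $p$ transforms as a point, while $Q$ and the $k$ components of $I(p)q$ transform as vectors. The operator $B$ commutes with the linear part of the change, and with the translation because $B\,\Pi 1 = S1$. The germs of~\eqref{final} along the constant sequences are therefore independent of the chart, and they define a discretization on $M$.
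\end{proof}

\begin{proof}[Proof of the existence statements in (b) and (c)]
Let $\fc \subset \fd(u_0)$ be a coisotropic subalgebra. For $\varepsilon \neq 0$, the map $\Xi \mapsto \varepsilon^{-k}\, \Xi(\varepsilon y)$ is a Lie algebra isomorphism from $\ker P(u_0)$ to $\ker P_\varepsilon(u_0)$, and it multiplies the form by a nonzero constant. On the Cauchy data it is a diagonal matrix of powers of $\varepsilon$. The images $\fc_\varepsilon$ of $\fc$ thus form a rational curve in a Grassmannian, which extends smoothly to $\varepsilon=0$. By continuity, $\fc_0$ is also a coisotropic subalgebra.

By invariance of the form, $\fc_\varepsilon^\perp$ is an ideal of $\fc_\varepsilon$. Let $\fd'$ be $\fc_\varepsilon/\fc_\varepsilon^\perp$ with the opposite form, and let $\fl \subset \fd \oplus \fd'$ be the graph of the projection $\fc_\varepsilon \to \fd'$. Then $\fl$ is a Lagrangian subalgebra and $\dim \fd' = 2\dim \fc - nk$. At $\varepsilon=0$, Witt's theorem gives an orthogonal map which sends $\Theta\fl$ to an isotropic complement of $\fl$. By the Cartan-Dieudonn\'e theorem this map is a product of reflections, and we take the corresponding vectors as $e_1,\dots,e_J$. Then~\eqref{transv} holds, and~\eqref{final} has $2 \dim\fc - nk$ doublers. It has none if $\fc$ is Lagrangian.
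\end{proof}

\subsection{The obstruction}

We now consider an arbitrary lattice bracket near a constant sequence $u_0$, for a fixed small $h$. We write $\pi$ also for its value at $u_0$, which is a matrix of size $nN$ over the principal ideal domain $\R[T,T^{-1}]$.

If $\det \pi = 0$, the equation $\pi\xi=0$ has infinitely many independent solutions of finite support. Assume that $\det \pi \neq 0$, and let $K$ be the space of all solutions. The Smith normal form shows that $K$ has finite dimension, and that the characteristic polynomial of $T$ on $K$ is $\det \pi$ up to a unit. It also shows that a sequence $\xi$ with $(\pi\xi)_m=0$ for $m \ll 0$ agrees for $m \ll 0$ with a unique element $\kappa_\xi \in K$, and similarly at $+\infty$.

By analogy with~\eqref{defbr} we set
\begin{equation} \label{latbr}
[\xi,\zeta] \cdot w = \zeta \cdot \pi'[w]\, \xi, \qquad (\xi,\zeta) = \xi \cdot \pi(\chi \zeta), \qquad \xi,\zeta \in K .
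\end{equation}
Here $w$ has finite support, and $\chi$ is a scalar sequence equal to $0$ for $m \ll 0$ and to $1$ for $m \gg 0$. The analogue of~\eqref{I1} shows that $K$ is closed under the bracket. Since $\pi$ is skew-symmetric, the form does not depend on $\chi$. It is symmetric, being equal to $\sum_{m,m'} (\chi_{m'} - \chi_m)\, \xi_m \cdot \pi_{mm'} \zeta_{m'}$. The shift $T$ preserves both operations.

The next lemma extends to all ranges, and to degenerate leading coefficients, a feature of the Lie bialgebras of~\cite{d89}.

\begin{lemma} \label{lagr}
If $\det \pi \neq 0$, the form on $K$ is nondegenerate, and $K$ contains a Lagrangian subalgebra.
\end{lemma}

\begin{proof}
Let $C$ be the space of sequences of finite support. Its dual is the space of all sequences, and every subspace of $C$ is the common kernel of its annihilator. The annihilator of $\pi C$ is $K$. Hence, if $\kappa \in K$ is orthogonal to $K$, then $\pi(\chi\kappa) = \pi \zeta_0$ for some $\zeta_0 \in C$. The solution $\chi\kappa - \zeta_0$ vanishes for $m \ll 0$, so it is zero. Then $\kappa$ vanishes for $m \gg 0$, so $\kappa=0$.

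To find the subalgebra we cut the lattice. Among the germs at $u_0$ of smooth functions of finitely many sites, let $\cF$ be the space of those which Poisson commute with all $u^i_m$, $m>0$. It is a Lie algebra, and it contains $u^i_m$ for $m \leq -R$. Let $V \subset C$ be the space of differentials at $u_0$ of the elements of $\cF$. If $\xi \in V$, then $\pi\xi$ is supported in $m \leq 0$. Multiplying by the adjugate of $\pi$, we see that $\xi$ is supported in $m \leq R'$, for some $R'$ independent of $\xi$.

Let $\hat V$ be the sum of $V$ and the space of all sequences supported in $m \leq -R$. Let $V^\circ$ be the space of elements of $C$ annihilated by $V$. By the bounds on the supports, the annihilator of $V^\circ$ is $\hat V$. The annihilator of $\pi V + V^\circ$ is therefore
\[
Y = \{ \xi \in \hat V : V \cdot \pi \xi = 0 \} .
\]
For $\xi \in Y$, the sequence $\pi\xi$ vanishes for $m \leq -R$, so $\pi \xi \in V^\circ$ and $\kappa_\xi$ is defined. We claim that $\fl = \{\kappa_\xi : \xi \in Y\}$ is a Lagrangian subalgebra.

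Let $\xi \in Y$, and let $\zeta \in \hat V$ agree with some $\kappa \in K$ for $m \ll 0$. Take for $\chi$ the characteristic function of $m > m_0$, with $m_0 \ll 0$. Then $\chi\zeta \in V$, so
\begin{equation} \label{green}
\xi \cdot \pi\zeta = \xi \cdot \pi(\chi \zeta) + \xi \cdot \pi\big((1-\chi)\kappa\big) = -(\kappa_\xi,\kappa).
\end{equation}
If $\zeta \in Y$, the left-hand side vanishes, so $\fl$ is isotropic. Conversely, let $\kappa \in \fl^\perp$, and let $\zeta$ be its truncation to $m \leq -R$. By~\eqref{green}, $Y$ annihilates $\pi \zeta \in C$, so $\pi\zeta \in \pi\zeta_0 + V^\circ$ for some $\zeta_0 \in V$. Then $\zeta - \zeta_0 \in Y$, and $\kappa \in \fl$. Thus $\fl = \fl^\perp$.

Finally, consider formal sums $F$ of elements of $\cF$ in which each variable occurs in only finitely many terms. Since the range is finite, these sums are closed under the Poisson bracket, and $\{f,F\} \in \cF$ for $f \in \cF$. Their differentials at $u_0$ form the space $\hat V$, and $dF \in Y$ if and only if $\{f,F\}(u_0)=0$ for all $f \in \cF$. This condition is preserved by brackets, because
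\[
\{f,\{G,F\}\} = \{\{f,G\},F\} - \{\{f,F\},G\} .
\]
Given $\xi,\zeta \in Y$, choose $F$ and $G$ with these differentials, in which all but one of the terms are linear functions of single variables. Then $d\{G,F\} \in Y$, and it agrees with $[\kappa_\xi,\kappa_\zeta]$ for $m \ll 0$. Hence $[\kappa_\xi,\kappa_\zeta] \in \fl$.
\end{proof}

In the rest of this section $\pi_h = \pi(u_0;h)$, its kernel is $K_h$, the sampling $S_h$ is taken at $x=0$, and $h \to 0^+$. We fix a smooth function $X$ which is equal to $0$ for $x \leq 0$ and to $1$ for $x \geq 1$. By~\eqref{defbr},
\begin{equation} \label{bint}
b(\Xi,Z) = \int \Xi \cdot P(u_0) (XZ)\, dx, \qquad \Xi, Z \in \fd(u_0).
\end{equation}

\begin{proof}[Proof of the lower bound in (c)]
We may assume that $\nu$ is finite, so that $\det \pi_0 \neq 0$. The form on $K_0$ pairs the generalized eigenspaces of $T$ with reciprocal eigenvalues, and it has as many positive as negative squares by Lemma~\ref{lagr}. The same is then true of its restriction to the part with eigenvalues of modulus one, which is the space of polynomially bounded solutions.

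This space contains the polynomials of degree less than $k$. By~\eqref{moments} and Taylor's formula, $\pi_0 S_h F = h^k S_h(g F^{(k)}) + O(h^{k+1})$. Taking $\chi = S_hX$, we obtain for two such polynomials
\[
h^{1-k} (S_h \Xi, S_h Z) \longrightarrow \int \Xi \cdot g\, \partial^k (XZ)\, dx = \sum_{j=0}^{k-1} (-1)^j\, \Xi^{(j)} \cdot g\, Z^{(k-1-j)} .
\]
So the form is nondegenerate on the polynomials, and for odd $k$ its numbers of positive and negative squares there differ by $|n_+-n_-|$. The orthogonal complement, of dimension $\nu$, has to compensate for this difference.
\end{proof}

\begin{proof}[Proof of the necessity in (b)]
Let $\pi$ be a discretization of order $r>k$ with no doublers. We show that a part of $K_h$ contains a Lagrangian subalgebra and converges to $\fd(u_0)$.

For some $\delta>0$, the only root of $\det \pi_0$ in the annulus $e^{-2\delta} \leq |T| \leq e^{2\delta}$ is $T=1$, with multiplicity $nk$. For small $h$, the determinant of $\pi_h$ has $nk$ roots in this annulus, and they tend to $1$. Write $K_h = K^- \oplus K^0 \oplus K^+$, where the eigenvalues of $T$ lie respectively in the inner disc, in the annulus, and outside. Eigenvalues multiply under the bracket, so $K^0$ is a subalgebra and $K^+$ is an ideal of $K^0 \oplus K^+ = (K^+)^\perp$. Intersect the subalgebra of Lemma~\ref{lagr} with $K^0 \oplus K^+$ and project it to $K^0$. The result is a Lagrangian subalgebra $\fl_h \subset K^0$.

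Next we identify $K^0$ with $\fd(u_0)$. Let $\hat P(\lambda)$ be the symbol of $P(u_0)$, and let $\gamma$ be a circle centred at $0$ which encloses the roots of $\det \hat P$. By the Laplace transform, each $\Xi \in \fd(u_0)$ can be written as
\[
\Xi(x) = \frac{1}{2\pi i} \oint_\gamma e^{\lambda x} \hat P(\lambda)^{-1} f_\Xi(\lambda)\, d\lambda ,
\]
where $f_\Xi$ is a real vector polynomial which depends linearly on $\Xi$. Let $\Phi(\lambda,h)$ be the operator $e^{-\lambda h m} \circ \pi_h \circ e^{\lambda h m}$ on $N$-periodic sequences. Its limit at $h=0$ is skew-symmetric and, since there are no doublers, its kernel consists of the constant sequences. The limit is therefore an automorphism of the space of sequences of mean zero. On a constant sequence $f$, condition~\eqref{consistent} gives
\begin{equation} \label{symb}
\Phi f = h^k \hat P(\lambda) f + O(h^{k+r}) .
\end{equation}
Hence, after its restriction to the constants is multiplied by $h^{-k}$, the operator $\Phi$ has an invertible limit, uniformly on $\gamma$. It follows that $\Phi^{-1} = O(h^{-k})$ on $\gamma$, and then from~\eqref{symb} that $h^k \Phi^{-1} f = \hat P^{-1} f + O(h^r)$. Define
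\[
(\iota_h \Xi)_m = \frac{h^k}{2\pi i} \oint_\gamma e^{\lambda h m} \big( \Phi(\lambda,h)^{-1} f_\Xi(\lambda) \big)_m \, d\lambda .
\]
This sequence is real, and it belongs to $K_h$ by Cauchy's theorem. By the residue theorem it is a sum of generalized eigenvectors of $T$ with eigenvalues $e^{Nh\lambda}$, where $\lambda$ is inside $\gamma$, so it belongs to $K^0$. Moreover
\begin{equation} \label{approx}
\iota_h \Xi = S_h \Xi + O(h^r), \qquad \text{uniformly for bounded } mh .
\end{equation}
For small $h$ the map $\iota_h \colon \fd(u_0) \to K^0$ is therefore injective, and so bijective.

We now compare the two structures. In~\eqref{latbr} take $\chi = S_h X$ and $w = S_h W$, where $W$ has compact support. The sums then involve only sites with $mh$ bounded. We use~\eqref{approx}, together with~\eqref{consistent} and its derivative in the direction $W$, and obtain by~\eqref{bint} and~\eqref{defbr}
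\begin{align*}
h^{1-k}\, (\iota_h \Xi, \iota_h Z) &= b(\Xi,Z) + o(1) + O(h^{r-k}), \\
h^{1-k}\, [\iota_h\Xi,\iota_h Z] \cdot S_h W &= \int [\Xi,Z] \cdot W\, dx + o(1) + O(h^{r-k}) .
\end{align*}
The linear forms $\Xi \mapsto h\, \iota_h \Xi \cdot S_h W$ converge to $\Xi \mapsto \int \Xi \cdot W dx$, and finitely many of the latter separate the points of $\fd(u_0)$. Since $r>k$, we conclude that $h^{-k} \iota_h^{-1} [\iota_h\Xi, \iota_h Z] \to [\Xi,Z]$.

The subspaces $\iota_h^{-1} \fl_h$ have dimension $nk/2$. Any accumulation point of them in the Grassmannian is isotropic for $b$ and closed under the bracket, so it is a Lagrangian subalgebra of $\fd(u_0)$.
\end{proof}

All the parts of the main theorem are now proved.

\section{Brackets of low degree and \texorpdfstring{$W$}{W}-algebras} \label{low}

\subsection{Current algebras}

Let $\fg$ be a real quadratic Lie algebra, identified with its dual, and let $P = \partial + \ad u$. Here $k=1$, $a(u)=u$ and $\eta_\xi = \xi$. For $P_\varepsilon$, the algebra $\fd$ is $\fg$ with its bracket multiplied by $\varepsilon$.

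For $L=1$, $J=0$ and $\fl$ the diagonal in $\fg \oplus \bar\fg$, problem~\eqref{problem} can be solved explicitly. The variables are $p_c, q_c \in \fg$; we denote the dual covectors by $\mu_c$, $\mu'_c$. Put $\psi(t) = t/(1-e^{-t})$ as before, and $\theta(t) = (\psi(t)-1)/t$. Then $(\dot p, \dot q) = \varpi(\mu,\mu')$ is given by
\begin{align*}
\dot p_c &= [p_c,\mu_c] + \psi(\ad q_c)\, \mu'_c - \psi(-\ad q_{c-1})\, \mu'_{c-1}, \\
\omega_c &= \psi(\ad p_c)\, \mu_c - \theta(\ad p_c)\, \dot p_c - \psi(-\ad q_{c-1})\, \mu'_{c-1}, \\
\dot q_c &= \psi(\ad q_c)\, \omega_{c+1} - \psi(-\ad q_c)\, \omega_c ,
\end{align*}
where $\omega_c$ is the component of $\eta$ in $\bar\fg$ on the bulk. No constant $r$-matrix is needed, so the bracket is real also for compact $\fg$. The odd part of $\theta$ is, up to sign, the dynamical $r$-matrix of Alekseev and Meinrenken~\cite{am00}.

If the form is definite, the least number of doublers is $\dim \fg$ by part (c). If $\fg$ is split simple, it is the rank of $\fg$, and it is attained by taking for $\fc$ a Borel subalgebra.

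\begin{remark}
Let $\fg = \mathfrak{su}(2) \oplus \mathfrak{su}(2)$, with the Killing forms of the two summands multiplied by $c_1$ and $-c_2$, where $c_1, c_2>0$. The signature is $(3,3)$, so there is no linear obstruction. A Lagrangian subalgebra meets neither summand, hence it is the graph of an isomorphism between them. Isomorphisms preserve the Killing form, so such a subalgebra exists only for $c_1=c_2$. Therefore this bracket has a discretization of order $r \geq 2$ without doublers if and only if the two levels are equal.
\end{remark}

\subsection{Brackets of degree two and three}

A homogeneous bracket of degree two has the form $\partial \circ g \circ \partial$ in flat coordinates, where $g^{-1}$ is an affine function of $u$~\cite{d93}. Although $g$ is in general not constant, Corollary~\ref{homog} gives local discretizations of every order without doublers. For a homogeneous bracket of degree three, these exist exactly when $g$ has split signature.

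For the Virasoro bracket $P = \partial^3 + 2u\partial + u_x$, the algebra $\fd(0)$ is spanned by $1, x, x^2$, with $[\xi,\zeta] = \zeta\, \partial\xi - \xi\, \partial\zeta$. It is isomorphic to $\mathfrak{sl}_2(\R)$, and $1,x$ span a coisotropic subalgebra. By part (c), the least number of doublers is one, at every order of accuracy.

\subsection{Classical \texorpdfstring{$W$}{W}-algebras}

Let $\fg$ be a real semisimple Lie algebra with its Killing form, and let $e,f$ be the nilpotent elements of an $\mathfrak{sl}_2$-triple. Decompose $\fg$ into irreducible $\mathfrak{sl}_2$-modules, with dimensions $k_1,\dots,k_n$ and highest weight vectors $b_1,\dots,b_n$. Put
\[
a(u) = \sum_i u^i b_i, \qquad A(u) = \ad\big(f + a(u)\big), \qquad \Delta_i = \frac{k_i+1}{2}.
\]
The classical $W$-algebra is the Dirac reduction of the current algebra to the connections $f + a(u)$, see~\cite{f92}. This means that the last two equations in~\eqref{cur}, with $\fd=\fg$, determine differential operators $\eta$ and $P$, and that $P$ is the Poisson operator of the $W$-algebra. Its entry $P^{ij}$ has weight $\Delta_i + \Delta_j - 1$, when $u^i$ has weight $\Delta_i$ and $\partial$ has weight one. The leading coefficient of $P$ is in general degenerate, but the construction still applies.

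\begin{corollary}
For every odd $L$ there is a periodic Poisson bracket $\pi$ of finite range, defined near $u=0$ and independent of $h$, such that for $u^i = h^{\Delta_i} S_h U^i$ and $h \to 0^+$
\begin{equation}
\big( \pi(u)\, S_h \Xi \big)^i = \sum_j h^{\Delta_i+\Delta_j-1}\, S_h \big( P^{ij}(U)\, \Xi_j \big) + O(h^L).
\end{equation}
\end{corollary}

\begin{proof}
We follow Sections~\ref{lattice} and~\ref{limit} with $\fe = \fg \oplus \bar\fg$, $\fl$ the diagonal and $u_0=0$. The data do not depend on $\varepsilon$, and reflectors are used only in equal pairs, to make the number of variables in a cell divisible by $n$. Apart from~\eqref{cur}, those sections use two properties of the base point. The first is that the shift is unipotent on the solutions of $D\eta=0$, which holds because $\ad f$ is nilpotent. The second is that the homogeneous problem on a block has only the zero solution.

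To check the latter, let $\zeta_i$ be the coefficient of $(\ad f)^{k_i-1} b_i$ in the first component of $\eta$. On the bulk, the equation $\partial\eta + [f,\eta] = \sum_i v^i b_i$ says that the coefficients of $\eta$ in the $i$-th module are $\pm \zeta_i^{(j)}$, $0 \leq j<k_i$, and that $\zeta_i^{(k_i)} = \pm v^i$. The functions $\langle \eta, b_i\rangle$ are related to the $\zeta_i$ by a constant invertible matrix, so $\mu=0$ means that each $\zeta_i$ is orthogonal to $\cP$. The boundary conditions give $\eta(0)=\eta(1)$, and Lemma~\ref{poly} with $k=k_i$ gives $\zeta_i=0$.

The proofs of Lemmas~\ref{galerkin} and~\ref{filter} now apply to the fields $u^i(y) = \varepsilon^{\Delta_i} U^i(x+\varepsilon y)$, which tend to the base point, and give
\[
B\, \tilde\varpi(B^{-1}Su)\, B^* S\xi = N S\big(P(u)\,\xi\big) + O(\varepsilon^L).
\]
It remains to set $\varepsilon = Nh$ and to divide the lattice variables $u^i_m$ by $N^{\Delta_i}$.
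\end{proof}

\section{Conclusions} \label{concl}

For nondegenerate Dubrovin-Novikov brackets, locality and the Jacobi identity can always be kept together on a lattice, at any order of accuracy. What cannot always be kept is the number of zero modes, and the obstruction is a property of a finite-dimensional quadratic Lie algebra. For homogeneous brackets it reduces to the signature of $g$, while for nonhomogeneous ones it involves the Lie bracket.

The theorem has some limits, which suggest further questions. Our brackets are invariant under the shift by $N$ sites, and we have not determined which brackets have a discretization with $N=1$. In the nonhomogeneous case we know when the least number of doublers is zero, but otherwise we only have the bounds of part (c). The estimate~\eqref{consistent} is a statement of consistency; the stability of the resulting schemes depends on the Hamiltonian, and has not been studied here.

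It would also be interesting to discretize the infinite dispersive deformations of a homogeneous bracket, and to discretize two compatible brackets simultaneously. The latter would be a step towards a general construction of integrable lattices from bihamiltonian PDEs. It needs a new idea, since Dirac reduction does not in general preserve compatibility.

\begin{thebibliography}{99}

\bibitem{afs92} A.~Alekseev, L.~Faddeev, M.~Semenov-Tian-Shansky, \emph{Hidden quantum groups inside Kac-Moody algebra}, Comm. Math. Phys. 149 (1992), 335--345.

\bibitem{am00} A.~Alekseev, E.~Meinrenken, \emph{The non-commutative Weil algebra}, Invent. Math. 139 (2000), 135--172.

\bibitem{cc25} G.~Carlet, M.~Casati, \emph{On the structure of homogeneous local Poisson brackets}, arXiv:2505.01138.

\bibitem{cv26} M.~Casati, R.~Vitolo, \emph{Doyle--Pot\"emin canonical form of homogeneous Hamiltonian operators}, arXiv:2612.04213.

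\bibitem{dgv26} M.~Dell'Atti, G.~Gubbiotti, P.~Vergallo, \emph{Discrete differential-geometric Poisson brackets: general theory and explicit constructions}, arXiv:2609.40049.

\bibitem{dkvw19} A.~De Sole, V.~G.~Kac, D.~Valeri, M.~Wakimoto, \emph{Local and non-local multiplicative Poisson vertex algebras and differential-difference equations}, arXiv:1809.01735.

\bibitem{do93} I.~Dorfman, \emph{Dirac structures and integrability of nonlinear evolution equations}, Wiley, 1993.

\bibitem{d93} P.~W.~Doyle, \emph{Differential geometric Poisson bivectors in one space variable}, J. Math. Phys. 34 (1993), 1314--1338.

\bibitem{d89} B.~A.~Dubrovin, \emph{Differential-geometric Poisson brackets on a lattice}, Funct. Anal. Appl. 23 (1989), 131--133.

\bibitem{dn83} B.~A.~Dubrovin, S.~P.~Novikov, \emph{Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov-Whitham averaging method}, Soviet Math. Dokl. 27 (1983), 665--669.

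\bibitem{dn84} B.~A.~Dubrovin, S.~P.~Novikov, \emph{Poisson brackets of hydrodynamic type}, Dokl. Akad. Nauk SSSR 279 (1984), 294--297.

\bibitem{ft86} L.~D.~Faddeev, L.~A.~Takhtajan, \emph{Liouville model on the lattice}, Lecture Notes in Phys. 246, Springer, 1986, 166--179.

\bibitem{f92} L.~Feh\'er, L.~O'Raifeartaigh, P.~Ruelle, I.~Tsutsui, A.~Wipf, \emph{On Hamiltonian reductions of the Wess-Zumino-Novikov-Witten theories}, Phys. Rep. 222 (1992), 1--64.

\bibitem{frs98} E.~Frenkel, N.~Reshetikhin, M.~A.~Semenov-Tian-Shansky, \emph{Drinfeld-Sokolov reduction for difference operators and deformations of $W$-algebras. I. The case of Virasoro algebra}, arXiv:q-alg/9704011.

\bibitem{im22} A.~Izosimov, G.~Mar\'i Beffa, \emph{What is a lattice $W$-algebra?}, arXiv:2206.14757.

\bibitem{ks11} A.~Kapustin, N.~Saulina, \emph{Topological boundary conditions in abelian Chern-Simons theory}, Nuclear Phys. B 845 (2011), 393--435.

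\bibitem{m03} R.~I.~McLachlan, \emph{Spatial discretization of partial differential equations with integrals}, arXiv:math/9808109.

\bibitem{nn81} H.~B.~Nielsen, M.~Ninomiya, \emph{Absence of neutrinos on a lattice. I. Proof by homotopy theory}, Nuclear Phys. B 185 (1981), 20--40.

\bibitem{o93} P.~J.~Olver, \emph{Applications of Lie groups to differential equations}, 2nd ed., Springer, 1993.

\bibitem{p12} E.~Parodi, \emph{On classification of discrete, scalar-valued Poisson brackets}, arXiv:1109.4327.

\bibitem{s85} M.~A.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985), 1237--1260.

\bibitem{ss95} M.~A.~Semenov-Tian-Shansky, A.~V.~Sevostyanov, \emph{Classical and quantum nonultralocal systems on the lattice}, arXiv:hep-th/9509029.

\bibitem{ss98} M.~A.~Semenov-Tian-Shansky, A.~V.~Sevostyanov, \emph{Drinfeld-Sokolov reduction for difference operators and deformations of $W$-algebras. II. General semisimple case}, arXiv:q-alg/9702016.

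\end{thebibliography}

\end{document}
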